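# Uniform homeomorphisms of function spaces do not preserve completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the spaces $C_p(X)$, for $X$ countably infinite and metrizable, up to uniform homeomorphism. There are exactly seven types. The type of the rationals contains a scattered Polish space, which solves a problem of Marciszewski and Pelant in the negative. For the spaces $C_p^*(X)$ of bounded functions there are exactly two types, which answers a question of Baars, van Mill and Tkachuk. We also solve the two problems studied by Krupski and Kucharski, including Arhangel'skii's problem on scatteredness and free topological groups.

## 1. Introduction

All spaces are Tychonoff. $C_p(X)$ is the space of continuous real functions on $X$ with the topology and uniformity of pointwise convergence, and $C_p^*(X)$ is its subspace of bounded functions. Two spaces are *$l$-equivalent* if their $C_p$-spaces are linearly homeomorphic. They are *$M$-equivalent* (*$A$-equivalent*) if their free (free Abelian) topological groups are topologically isomorphic. One has $M\Rightarrow A\Rightarrow l$.

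### Previous results

Baars, de Groot and Pelant [BGP] proved that $l$-equivalence of metrizable spaces preserves complete metrizability. Marciszewski and Pelant asked whether uniform homeomorphisms, or uniformly continuous surjections, of function spaces also preserve it ([MP], [Ma, Problem 2.18]). Eysen, Leiderman and Valov [ELV] call this a major open question, and leave the corresponding question for scatteredness open too.

For countable metrizable nondiscrete $X$, all the spaces $C_p(X)$ are homeomorphic (see [DMM]), while there are uncountably many linear types [BG]. The uniform classification was known only in part:

- Compactness is a uniform invariant (Uspenskii [U]).
- All infinite countable compacta have the same type (Gul'ko [G]).
- All non-scattered countable metrizable spaces have the type of $\mathbb Q$ (see [BG], [GKM]).
- $C_p(X)$ is uniformly homeomorphic to its square for countably infinite metrizable $X$ (Górak, Krupski and Marciszewski [GKM]).

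### New results

Let $X'$ be the set of non-isolated points of $X$, and let $X_{\rm nlc}\subseteq X'$ be the set of points with no compact neighbourhood. Both sets are closed. Let $S$ be a convergent sequence with its limit. Let $M=\mathbb N^2\cup\{\infty\}$ be the *metric fan*: the points of $\mathbb N^2$ are isolated, and the sets $\{\infty\}\cup\{(i,j):i\ge n\}$ form a base at $\infty$.

Every countably infinite metrizable space has exactly one of the following types.

| Type | Condition | Model |
|---|---|---|
| 1 | $X$ discrete | $\mathbb N$ |
| 2 | $X$ compact | $S$ |
| 3 | $X$ locally compact, not compact; $X'$ compact, nonempty | $S\oplus\mathbb N$ |
| 4 | $X$ locally compact; $X'$ not compact | $\mathbb N\times S$ |
| 5 | $X$ not locally compact; $X'$ compact | $M$ |
| 6 | $X_{\rm nlc}$ compact, nonempty; $X'$ not compact | $M\oplus(\mathbb N\times S)$ |
| 7 | $X_{\rm nlc}$ not compact | $\mathbb N\times M$ |

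**Theorem A.** *Let $X,Y$ be countably infinite metrizable spaces. Then $C_p(X)$ and $C_p(Y)$ are uniformly homeomorphic if and only if $X$ and $Y$ have the same type. In that case the uniform homeomorphism $H$ can be chosen so that $C^{-1}\|f\|_\infty\le\|Hf\|_\infty\le C\|f\|_\infty$ for some constant $C$ and all $f$.*

The space $\mathbb N\times M$ is completely metrizable, and its second Cantor–Bendixson derivative is empty. Both it and $\mathbb Q$ have type 7.

**Corollary.** *$C_p(\mathbb Q)$ is uniformly homeomorphic to $C_p(\mathbb N\times M)$. Thus uniform homeomorphisms of $C_p$-spaces preserve none of complete metrizability, scatteredness and the hereditary Baire property, even among countable metrizable spaces.*

This solves the Marciszewski–Pelant problem. The norm estimate also settles negatively its versions for $C_p^*$ and for inversely bounded maps, stated in [ELV].

**Theorem B.** *For every countable nondiscrete metrizable $X$, the space $C_p^*(X)$ is uniformly homeomorphic to $c_0\subseteq\mathbb R^{\mathbb N}$.*

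The only remaining infinite case, $C_p^*(\mathbb N)$, is $\sigma$-compact, whereas $c_0$ is not. So there are exactly two types.

Baars, van Mill and Tkachuk [BMT] asked whether uniform homeomorphisms of $C_p^*$-spaces preserve pseudocompactness. A positive answer was announced in [V]. The later paper [KV] proves it only under an additional boundedness hypothesis. Theorem B shows that the unrestricted statement is false.

Finally, Krupski and Kucharski [KK] study whether the hereditary Baire property and scatteredness are $l$-, $A$- or $M$-invariant. For scatteredness and $M$-equivalence, the question is Arhangel'skii's. They prove $A$-invariance of the first property for first-countable perfect spaces, and of the second for first-countable spaces. They leave open the $l$-invariance of the first, even for metrizable spaces. Baars [B] had proved $l$-invariance of scatteredness for first-countable paracompact spaces.

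A subset of $X$ is *bounded* if every continuous real function on $X$ is bounded on it. A *$\mu$-space* is one whose closed bounded sets are compact. All paracompact spaces, and so all metrizable spaces, are $\mu$-spaces.

**Theorem C.**

(a) *There is a countable scattered space that is $M$-equivalent to a countable space without isolated points. Hence neither scatteredness nor the hereditary Baire property is $M$-, $A$- or $l$-invariant.*

(b) *Any two $l$-equivalent first-countable $\mu$-spaces are perfect images of a common first-countable space. In this class both properties are $l$-invariant.*

Sections 2–5 prove Theorem A, Section 6 proves Theorem B, and Section 7 proves Theorem C.

### Conventions

We take $0\in\mathbb N$. Index sets are countable, and $\|\cdot\|\in[0,\infty]$ is the supremum norm. A product of sets $E_i\subseteq\mathbb R^{A_i}$ is regarded as a subset of $\mathbb R^{\bigsqcup A_i}$.

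A map $\mathbb R^A\to\mathbb R^B$ is *tame* if each output coordinate is a Lipschitz function of finitely many input coordinates. Tame maps are uniformly continuous and are closed under composition.

For $E\subseteq\mathbb R^A$ and $F\subseteq\mathbb R^B$, write $E\approx F$ if there is a bijection $H:\mathbb R^A\to\mathbb R^B$ such that:

- $H$ and $H^{-1}$ are tame;
- $H(E)=F$;
- $C^{-1}\|x\|\le\|Hx\|\le C\|x\|$ for some $C$ and all $x$.

This equivalence relation is compatible with finite products. Write $E\equiv F$ if $H$ can be induced by a bijection of the index sets.

For a closed interval $D$, let $r_D:\mathbb R\to D$ be the nearest-point map. It is $1$-Lipschitz, and it is jointly Lipschitz in its argument and the finite endpoints of $D$.

In a countable metrizable space, every open cover is refined by a partition into clopen sets. Consequently, a closed set is compact if and only if it meets only finitely many members of each clopen partition.

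## 2. From continuous functions to null functions

The first lemma replaces the increments of a sequence by nonlinear increments that do not accumulate. Allowing a summable loss in the norm at each step is an idea of Gul'ko [G].

**Lemma 1.** *There is a bijection $g\mapsto f$ of $\mathbb R^{\mathbb N}$ with $f_0=g_0$ such that $f_n$ is a Lipschitz function of $(g_0,\dots,g_n)$, $g_n$ is a Lipschitz function of $(f_0,\dots,f_n)$, and for all $l<n$,*
$$|f_n-f_l|\le2\max_{l<i\le n}|g_i|,\qquad |g_n|\le2^{l+1}\max_{l<i\le n}|f_i-f_l|.\tag{1}$$

*Proof.* For $n\ge1$ put $\varepsilon_n=2^{-n-1}$ and $C_n=2-2^{1-n}$. Then $1\le C_n<2$ and $C_{n+1}=C_n+2\varepsilon_n$. Write $G_{k,n}=\max_{k<i\le n}|g_i|$. Define recursively
$$I_n=\bigcap_{k<n}[f_k-C_nG_{k,n},\,f_k+C_nG_{k,n}],\qquad f_n=r_{I_n}(f_{n-1}+g_n)+\varepsilon_ng_n .$$
By induction, $f_{n-1}\in I_n$ and
$$|f_n-f_k|\le(C_n+\varepsilon_n)G_{k,n}\qquad(k<n).\tag{2}$$
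So the definition makes sense, and the first inequality in (1) holds. Clearly $f_n$ is Lipschitz in $(g_0,\dots,g_n)$.

For $g_n\ge0$ we have
$$f_n=\min\Big\{f_{n-1}+g_n,\ \min_{k<n}(f_k+C_nG_{k,n})\Big\}+\varepsilon_ng_n,\tag{3}$$
and a symmetric formula holds for $g_n\le0$. Thus, with the earlier coordinates fixed, $f_n$ increases in $g_n$ with slope at least $\varepsilon_n$. By induction the map is bijective, and $g_n$ is Lipschitz in $(f_0,\dots,f_n)$.

For the second inequality, let $\delta=\max_{l<i\le n}|f_i-f_l|$. By symmetry assume $g_n\ge0$, and consider which term attains the minimum in (3).

- If it is the first term, then $g_n\le f_n-f_{n-1}\le2\delta$.
- If it has index $k\ge l$, then $g_n\le G_{k,n}\le f_n-f_k\le2\delta$.
- If it has index $k<l$, then (2) gives $\delta\ge f_n-f_l\ge(C_n-C_l-\varepsilon_l)G_{k,n}\ge\varepsilon_lg_n$. ∎

For a countable metrizable $X$, let $Z(X)$ be the set of all $g\in\mathbb R^X$ such that
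$$\lim_{y\to x,\ y\ne x}g(y)=0\quad\text{for every }x\in X'.$$
Equivalently, no set $\{|g|\ge\varepsilon\}$ with $\varepsilon>0$ has an accumulation point in $X$.

**Proposition 2.** *$C_p(X)\approx Z(X)$ for every countably infinite metrizable $X$.*

*Proof.* Fix a metric and an injective enumeration $X=\{x_0,x_1,\dots\}$. Recursively choose a clopen neighbourhood $B_n$ of $x_n$, of diameter at most $2^{-n}$, such that for each $k<n$ we have $x_k\notin B_n$, and either $B_n\subseteq B_k$ or $B_n\cap B_k=\emptyset$.

The *chain* of $y\in X$ is the list of those $x_k$ with $y\in B_k$, in increasing order of $k$. It is finite and ends with $y$. If $x=x_k$ and $y\in B_k\setminus\{x\}$, the chain of $x$ is an initial segment of the chain of $y$. Denote the set of remaining terms by $(x,y]$.

Given $g\in\mathbb R^X$, apply Lemma 1 to the values of $g$ along the chain of $y$, and let $f(y)$ be the last output. Initial segments of chains are chains, so $g\mapsto f$ is a tame bijection of $\mathbb R^X$ with tame inverse. By (1) with $l=0$, we have $\|f\|\le3\|g\|$ and $\|g\|\le4\|f\|$.

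Fix $x=x_k\in X'$, and suppose its chain has $l+1$ terms. For $y\in B_k\setminus\{x\}$, (1) gives
$$|f(y)-f(x)|\le2\max_{z\in(x,y]}|g(z)|,\qquad |g(y)|\le2^{l+1}\max_{z\in(x,y]}|f(z)-f(x)|.$$
For $j>k$, the closed set $B_j$ misses $x$. So, for any $n$, a point $y$ sufficiently near $x$ lies in none of $B_{k+1},\dots,B_n$, and then all of $(x,y]$ is within $2^{-n}$ of $y$. Thus the sets $(x,y]$, which omit $x$, converge to $x$ as $y\to x$. The two inequalities now show that $f$ is continuous at $x$ if and only if $g(y)\to0$ as $y\to x$, $y\neq x$. ∎

For compact $X$ we have $Z(X)=c_0(X)$, so Proposition 2 contains Gul'ko's theorem.

## 3. Absorbing inequalities

We show that a constraint of the form "$y$ is asymptotically in an interval" can be removed after multiplying by a suitable space. The recursion is in the spirit of Toruńczyk's factor theorem [T]. The factor 2 in it makes the estimates independent of the number of steps.

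**Lemma 3.** *Let $h\in\mathbb N$, and let $D$ be $[0,\infty)$ or $[-\rho,\rho]$ with $\rho\ge0$. There is a bijection*
$$(y,q_0,\dots,q_h)\longmapsto(Q_0,\dots,Q_h,z)$$
*of $\mathbb R^{h+2}$ with the following properties. It and its inverse are Lipschitz, jointly in $\rho$ in the second case. With $T_j=\max\{|Q_j|,\dots,|Q_h|,|z|\}$,*
$$|Q_0|\le|q_0|+|y|,\quad |Q_j|\le|q_j|+2|q_{j-1}|\ \ (j\ge1),\quad |z|\le2|q_h|+\operatorname{dist}(y,D),\tag{4}$$
$$|q_j|\le3T_j,\qquad |y|\le3T_0,\qquad \operatorname{dist}(y,D)\le|z|.\tag{5}$$

*Proof.* Put $D_0=D$, $y_0=r_D(y)$ and $e=y-y_0$. For $0\le j\le h$ set
$$Q_j=q_j+y_j,\quad b_j=r_{D_j}(Q_j),\quad D_{j+1}=2(D_j-b_j),\quad y_{j+1}=2(y_j-b_j).$$
Finally put $z=y_{h+1}+e$. Each $D_j$ contains $0$ and $y_j$.

The map $v\mapsto2(v-b_j)$ is an increasing affine bijection $D_j\to D_{j+1}$. So $y_0$ is the right (left) endpoint of $D_0$ exactly when $y_{h+1}$ is the right (left) endpoint of $D_{h+1}$. Hence the conditions $r_{D_0}(y_0+e)=y_0$ and $r_{D_{h+1}}(y_{h+1}+e)=y_{h+1}$ are equivalent.

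This gives a two-sided inverse. From an arbitrary $(Q,z)$, first compute all the $b_j$ and $D_j$, and then put
$$y_{h+1}=r_{D_{h+1}}(z),\quad e=z-y_{h+1},\quad y_j=b_j+\tfrac12y_{j+1},\quad q_j=Q_j-y_j,\quad y=y_0+e.$$
All the formulas are Lipschitz.

Since $r_{D_j}$ fixes $y_j$, we have $|y_{j+1}|\le2|q_j|$. Together with $|y_0|\le|y|$ and $|e|=\operatorname{dist}(y,D)$, this gives (4).

Since $0\in D_j$ for all $j$, we have $|b_j|\le|Q_j|$ and $|y_{h+1}|,|e|\le|z|$. Downward induction gives $|y_j|\le2T_j$, and (5) follows. ∎

Let $F\subseteq\mathbb R^B$ be a linear subspace. A *ladder* for $F$ consists of heights $h(b)\in\mathbb N$, for $b\in B$, and a linear space $L$ of real functions on $\{(b,j):b\in B,\ 0\le j\le h(b)\}$, satisfying the following conditions.

- **(L0)** If $q\in L$ and $|q'|\le|q|$, then $q'\in L$.
- **(L1)** A function supported on the points $(b,0)$ lies in $L$ if and only if its values there form an element of $F$.
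- **(L2)** A function supported on the points $(b,h(b))$ lies in $L$ if and only if its values there form an element of $c_0(B)$.
- **(L3)** If $q\in L$, then $q^*\in L$, where $q^*(b,j)=\max_{i\ge j-1}|q(b,i)|$.

**Lemma 4.** *Let $L$ be a ladder for $F\subseteq\mathbb R^B$.*

(a) *Put $F^+=\{y\in F:y^-\in c_0(B)\}$, where $y^-=\max(-y,0)$. Then $F^+\times L\approx L\times c_0(B)$.*

(b) *If $P\subseteq\mathbb R^A$ is any set and $\rho:\mathbb R^A\to[0,\infty)^B$ is tame, then*
$$\{(p,y)\in P\times F:(|y|-\rho(p))^+\in c_0(B)\}\times L\ \approx\ P\times L\times c_0(B).$$

*Proof.* Apply Lemma 3 separately at each $b\in B$, with $h=h(b)$. In (a) use $D_b=[0,\infty)$. In (b) use $D_b=[-\rho(p)(b),\rho(p)(b)]$ and leave $p$ unchanged. We obtain a tame bijection of the ambient spaces with tame inverse. By (4) and (5), it changes norms by a factor of at most 3.

Suppose that $y\in F$, $q\in L$ and $(\operatorname{dist}(y(b),D_b))_b\in c_0(B)$. By (4) and (L0)–(L3), $Q\in L$ and $z\in c_0(B)$.

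Conversely, suppose that $Q\in L$ and $z\in c_0(B)$. Let $u$ be $|Q|$ with $|z(b)|$ added at each point $(b,h(b))$. Then $u\in L$, so $u^*\in L$. By (5), $|q|\le3u^*$ and $|y(b)|\le3u^*(b,0)$. Hence $q\in L$ and $y\in F$. Also $\operatorname{dist}(y(b),D_b)\le|z(b)|$, as required. ∎

For $d:A\to\mathbb N$ define
$$E(d)=\Big\{x\in\mathbb R^A:\ \lim_{n\to\infty}\ \sup_{d(t)\ge n}|x(t)|=0\Big\},\qquad\text{where }\sup\emptyset=0 .$$
Let $\mathfrak m=E(d)$ for the first projection $d:\mathbb N^2\to\mathbb N$. Any function all of whose fibres are infinite gives the same space up to $\equiv$. Hence
$$E(d)\times\mathfrak m\equiv\mathfrak m\ \text{ for every }d,\qquad E(d)\times c_0\equiv c_0\ \text{ for finite-to-one }d.\tag{6}$$
The second statement holds because in that case $E(d)=c_0(A)$.

The next proposition is the main step.

**Proposition 5.** *For $k\in\mathbb N$ let $A_k\subseteq\mathbb N$ and $d_k:A_k\to\mathbb N$, with $A_0=\mathbb N$. Put*
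$$Z=\{y\in\mathbb R^{\mathbb N}:\ y|_{A_k}\in E(d_k)\text{ for all }k\}.$$
*Then $Z\times\mathfrak m^{\mathbb N}\approx\mathfrak m^{\mathbb N}$. If $d_k$ is finite-to-one for every $k\ge1$, then also $Z\times\mathfrak m\times c_0^{\mathbb N}\approx\mathfrak m\times c_0^{\mathbb N}$.*

The idea is to attach to $y$ an approximate majorant in each $E(d_k)$. The condition $y\in Z$ then follows from inequalities between $y$ and its majorants, and Lemma 4 absorbs those inequalities.

*Proof.* Let $B=\{(k,t):t\in A_k,\ t\ge k\}$. For each $t$, the set of $k$ with $(k,t)\in B$ is finite and nonempty. Let $F$ be the set of $a\in\mathbb R^B$ such that, for each $k$, $a(k,t)\to0$ as $d_k(t)\to\infty$. Note that $c_0(B)\subseteq F$.

*Step 1: a ladder for $F$.* Put $h(k,t)=t+k+1$. Let $L$ consist of the functions $q$ satisfying:

(i) for each $k$, $q(k,t,j)\to0$ as $d_k(t)+j\to\infty$ with $0\le j\le t$;

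(ii) for each $i$, the family $q(k,t,h(k,t)-i)$, indexed by the $(k,t)\in B$ with $k\ge i$, belongs to $c_0$.

Conditions (L0) and (L1) are clear, and (L2) is (ii) with $i=0$. To check (L3), let $q\in L$.

For (i), fix $k$ and let $d_k(t)+j\to\infty$ with $j\le t$. This forces $t\to\infty$. The entries $q(k,t,j')$ with $j-1\le j'\le t$ tend to zero uniformly by (i). The $k+1$ entries with $j'>t$ tend to zero by (ii). So $q^*$ satisfies (i).

For (ii), fix $i$. For $k\ge i$, the number $q^*(k,t,h(k,t)-i)$ is the maximum of $|q(k,t,h(k,t)-i')|$ over $0\le i'\le i+1$. Condition (ii) covers these finitely many families, except for the entries with $i'=i+1$ and $k=i$. Those entries are $q(i,t,t)$, and they tend to zero by (i). So $q^*$ satisfies (ii).

Lemma 4(a) now gives
$$F^+\times L\approx L\times c_0.\tag{7}$$

*Step 2: a ladder for $\mathbb R^{\mathbb N}$.* Use the heights $h(t)=t$. Let $L'$ consist of the functions $q$ with $\lim_{t\to\infty}q(t,t-i)=0$ for every $i$. Conditions (L0), (L2) and (L3) are immediate. Condition (L1) holds because each of these limits involves just one of the points $(t,0)$.

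*Step 3: majorants.* Consider the map $(a,y)\mapsto(u,y)$, where $u(k,t)=a(k,t)+|y(t)|$. It witnesses
$$F^+\times Z\approx W:=\big\{(u,y)\in F\times\mathbb R^{\mathbb N}:\ \big((|y(t)|-u(k,t))^+\big)_{(k,t)}\in c_0(B)\big\}.\tag{8}$$
Indeed, it clearly maps $F^+\times Z$ into $W$. Conversely, if $(u,y)\in W$, the family $(|y(t)|)_{(k,t)\in B}$ is dominated by $|u|$ plus an element of $c_0(B)$. It therefore lies in $F$, which gives $y\in Z$ and $a\in F^+$.

Put $\mu_u(t)=\min\{u(k,t):(k,t)\in B\}$. Then
$$\max_k\,(|y(t)|-u(k,t))^+=\mu_u(t)^-+\big(|y(t)|-\mu_u(t)^+\big)^+ .$$
Hence $W=\{(u,y)\in F^+\times\mathbb R^{\mathbb N}:(|y|-\mu_u^+)^+\in c_0\}$. The map $u\mapsto\mu_u^+$ is tame, so Lemma 4(b) gives
$$W\times L'\approx F^+\times L'\times c_0.\tag{9}$$

*Step 4: conclusion.* Put $G=L\times L'\times c_0$. Using (7), (8), (9) and (7) again,
$$Z\times G\approx Z\times F^+\times L\times L'\approx W\times L'\times L\approx F^+\times L\times L'\times c_0\approx G\times c_0 .$$

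The conditions defining $L$ concern pairwise disjoint sets of coordinates, which cover its index set. The same holds for $L'$. So $G$ is a product of countably many spaces $c_0(A)$ and of the spaces $E(\hat d_k)$, $k\in\mathbb N$, where $\hat d_k(t,j)=d_k(t)+j$ for $(k,t)\in B$ and $j\le t$. If $d_k$ is finite-to-one, so is $\hat d_k$.

Let $P=\mathfrak m^{\mathbb N}$ for the first assertion, and $P=\mathfrak m\times c_0^{\mathbb N}$ for the second. By (6), $G\times P\equiv P\equiv c_0\times P$. Therefore
$$Z\times P\approx Z\times G\times P\approx G\times c_0\times P\approx P.\qquad∎$$

## 4. Proof of Theorem A: spaces of the same type

By Proposition 2, it suffices to show that the type of $X$ determines $Z(X)$ up to $\approx$.

**Types 1–4.** In types 1 and 2, $Z(X)\equiv\mathbb R^{\mathbb N}$ and $Z(X)\equiv c_0$, respectively.

In type 3, $X$ is the sum of a compact clopen neighbourhood of $X'$ and an infinite discrete space. So $Z(X)\equiv c_0\times\mathbb R^{\mathbb N}$.

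In type 4, $X$ has a partition into compact clopen sets, infinitely many of which are infinite. Attaching the finite members to distinct infinite ones gives $Z(X)\equiv c_0^{\mathbb N}$.

**Types 5–7.** Let $P$ be $\mathfrak m$, $\mathfrak m\times c_0^{\mathbb N}$ or $\mathfrak m^{\mathbb N}$, respectively. Then $P\times P\equiv P$, and $Z(Y)\equiv P$ for the model $Y$ of the type.

We first show that
$$Z(X)\times P\approx P.\tag{10}$$
Identify the set $X$ with $\mathbb N$ and fix a metric. For nonempty compact $K\subseteq X$ put
$$d_K(t)=\max\{n\le t:\ n\cdot\operatorname{dist}(t,K)\le1\}.$$
By compactness, $g\in E(d_K)$ if and only if $g$ satisfies the limit condition defining $Z(X)$ at all points of $K\cap X'$.

- In type 5, $Z(X)=E(d_{X'})$, and (6) applies.
- In type 6, apply Proposition 5 with $d_0=d_{X_{\rm nlc}}$. For $k\ge1$ take compact open sets $A_k$ covering $X\setminus X_{\rm nlc}$, and put $d_k(t)=t$ on $A_k$.
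- In type 7, apply Proposition 5 with $A_k=\mathbb N$ and $d_k=d_{\{k\}}$.

In the last two cases the space $Z$ of Proposition 5 is $Z(X)$. This proves (10).

Next, $X$ contains a closed copy of its model. To see this, let $p\in X_{\rm nlc}$. Every clopen neighbourhood of $p$ contains an infinite closed discrete set that misses a smaller clopen neighbourhood of $p$. Iterating along a base at $p$ gives a closed copy of $M$ inside any prescribed neighbourhood of $p$. This settles type 5.

In type 6, take a clopen partition of $X$ with infinitely many members meeting $X'$. Choose a closed copy of $M$ in one member and copies of $S$ in infinitely many others. In type 7, take a clopen partition with infinitely many members meeting $X_{\rm nlc}$, and choose a closed copy of $M$ in each of those.

For closed $Y\subseteq X$ we have $Z(X)\equiv Z(Y)\times R$, where $R=\{g|_{X\setminus Y}:g\in Z(X)\}$. Pełczyński's decomposition argument and (10) now give
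$$Z(X)\approx P\times R\approx P\times P\times R\approx P\times Z(X)\approx P.\qquad∎$$

## 5. Proof of Theorem A: the type is invariant

Let $\varphi:C_p(X)\to C_p(Y)$ be any uniform homeomorphism, with $X,Y$ countable and metrizable. For each $y\in Y$ there are a finite set $K_y\subseteq X$ and a constant $a_y$ such that
$$|\varphi f(y)-\varphi g(y)|\le a_y\big(1+\max_{K_y}|f-g|\big)\quad\text{for all }f,g.\tag{11}$$
This follows from uniform continuity by subdividing the segment from $f$ to $g$.

Say that $T\subseteq X$ *controls* $V\subseteq Y$ if $\varphi$ maps every family that is pointwise bounded on $T$ to a family that is pointwise bounded on $V$. Define control in the other direction using $\varphi^{-1}$. Control is compatible with unions. By (11), every finite set is controlled by a finite set, and $X$ controls $Y$. Moreover:

(∗) *If $W\subseteq Y$ controls $T\subseteq X$, and $T$ controls $V\subseteq Y$, then $V\subseteq W$.*

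Indeed, every family in $C_p(Y)$ that is pointwise bounded on $W$ is then pointwise bounded on $V$. But if $(V_n)$ is a decreasing clopen base at $y$, the family $\{n\mathbf 1_{V_n}\}$ is unbounded at $y$ and at no other point.

**Lemma 6.** *Let $(X_i)$ be a clopen partition of $X$ and let $K\subseteq Y$ be compact. Then some finite union of the $X_i$ controls a clopen neighbourhood of $K$. The same holds with $X$ and $Y$ interchanged.*

*Proof.* It suffices to treat $K=\{y\}$. Let $(V_n)$ be a decreasing clopen base at $y$. Give each set $C(X_i)$ the discrete topology, and give $C(X)=\prod_iC(X_i)$ the product topology. This topology is completely metrizable and is finer than the pointwise one.

The closed sets $\{f:|\varphi f|\le n\text{ on }V_n\}$ cover $C(X)$. By Baire's theorem there are $n$, $f_0$ and a finite union $T$ of the $X_i$ such that $|\varphi g|\le n$ on $V_n$ whenever $g|_T=f_0|_T$.

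Given $f$, let $g$ equal $f_0$ on $T$ and $f$ elsewhere. By (11),
$$|\varphi f(v)|\le n+a_v\big(1+\max_{K_v\cap T}|f-f_0|\big)\qquad(v\in V_n).$$
So $T$ controls $V_n$. ∎

Suppose $X$ is compact. Every clopen partition of $Y$ has a finite subunion controlling $X$, and this subunion equals $Y$ by (∗). Hence $Y$ is compact.

Now let *small* mean either finite or compact, and let $X^\dagger$ be the set of points with no small neighbourhood. Thus $X^\dagger$ is $X'$ or $X_{\rm nlc}$, respectively. Suppose $X^\dagger$ is compact, and take any clopen partition of $Y$. By Lemma 6, some finite subunion $W$ controls a clopen set $U\supseteq X^\dagger$. If $X^\dagger=\emptyset$, take $W=U=\emptyset$. We claim that $Y^\dagger\subseteq W$.

Let $y\notin W$. Partition $X$ into $U$ and small clopen sets. By Lemma 6 there is a small set $F$ such that $U\cup F$ controls a clopen neighbourhood $V$ of $y$. We may take $V$ disjoint from $W$. If a set $W_1\subseteq Y$ controls $F$, then $W\cup W_1$ controls $U\cup F$, so $V\subseteq W_1$ by (∗).

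- If small means finite, we can take $W_1$ finite. So $V$ is finite.
- If small means compact, Lemma 6 lets us take $W_1$ to be a finite subunion of any given clopen partition of $Y$. So $V$ is compact.

In both cases $y\notin Y^\dagger$, which proves the claim. Hence $Y^\dagger$ is compact, and it is empty if $X^\dagger$ is empty.

By symmetry, compactness of $X$ is invariant, and so are emptiness and compactness of each of $X'$ and $X_{\rm nlc}$. These data determine the type. Theorem A is proved. ∎

## 6. Proof of Theorem B

Call a set $E\subseteq\mathbb R^{\mathbb N}$ *admissible* if:

- $E$ is $F_{\sigma\delta}$;
- $c_0\subseteq E\subseteq\ell_\infty$;
- there is an infinite $J\subseteq\mathbb N$ with $x|_J\in c_0(J)$ for all $x\in E$.

The space $c_0$ is admissible. If $X$ is countable, metrizable and nondiscrete, Proposition 2 gives $C_p^*(X)\approx Z(X)\cap\ell_\infty$. This set is admissible, because $Z(X)=\bigcap_kE(d_{\{k\}})$ is $F_{\sigma\delta}$ and any nontrivial convergent sequence serves as $J$.

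It therefore suffices to prove that any admissible set can be carried onto any other by a uniform homeomorphism of $\mathbb R^{\mathbb N}$. We do this by running the uniqueness argument for absorbing sets (see [BM]) within the group of uniform homeomorphisms. We use the complete metric $\varrho(x,y)=\sum_j2^{-j-1}\min(1,|x_j-y_j|)$.

**Lemma 7.** *Let $E$ be admissible, let $\emptyset\ne B\subseteq K\subseteq\mathbb R^{\mathbb N}$ be compact sets, and let $A\subseteq K$ be $F_{\sigma\delta}$ with $A\cap B=E\cap B$. For every $n$ there is an embedding $g:K\to\mathbb R^{\mathbb N}$ that fixes $B$ pointwise, preserves the first $n$ coordinates, and satisfies $g^{-1}(E)=A$.*

*Proof.* Write $A=\bigcap_k\bigcup_iF_{k,i}$, with $F_{k,i}$ closed and increasing in $i$. Let $\lambda:\mathbb R\to[0,1]$ be continuous, equal to $1$ on $[\frac12,1]$ and to $0$ outside $(\frac14,2)$. With the convention $\varrho(x,\emptyset)=1$, put
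$$v_{k,i,j}(x)=2^{-k}\lambda\big(2^j\varrho(x,F_{k,i})\big).$$
If $x\in A$, then for each $k$ only finitely many of these numbers are nonzero. If $x\notin A$, then for some $k$ infinitely many equal $2^{-k}$. So $v(x)\in c_0(\mathbb N^3)$ exactly when $x\in A$.

Choose continuous functions $e_i:K\to[0,1]$, $i\in\mathbb N$, that separate points, with $e_0=1$. Split $\{j\in J:j\ge n\}$ into infinite sets $J_*,J_0,J_1,\dots$. Define $w:K\to[0,1]^{\mathbb N}$ by listing the coordinates of $v$ on $J_*$, putting $w_j=2^{-j}e_i$ for $j\in J_i$, and putting $w_j=0$ elsewhere.

Choose $R_j>\max_{x\in K}|x_j|$, and put $\delta(x)=\varrho(x,B)/(n+1)$. Take continuous $\alpha,\beta:[0,\infty)\to[0,1]$ such that $\alpha=1$ on $[0,1]$, $\alpha=0$ on $[2,\infty)$, $\beta=1$ on $[2,3]$, and $\beta=0$ outside $(1,4)$. Define
$$g(x)_j=\alpha(j\delta(x))\,x_j+\beta(j\delta(x))\,R_j+\delta(x)\,w_j(x).$$
This map is continuous, fixes $B$, and preserves the first $n$ coordinates.

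Let $x\notin B$. Some $j$ satisfies $j\delta(x)\in[2,3]$, so $g(x)_j\ge R_j$ and $g(x)\notin B$. For all large $j$ we have $g(x)_j=\delta(x)w_j(x)$. These values determine $\delta(x)$, then every $e_i(x)$, and hence $x$. So $g$ is injective.

The same formula shows, for $x\notin B$, that $g(x)\in c_0$ if $x\in A$, and that $g(x)|_J\notin c_0(J)$ otherwise. Thus $g^{-1}(E)=A$. ∎

**Lemma 8.** *Let $K\subseteq\mathbb R^{\mathbb N}$ be compact. An embedding $g:K\to\mathbb R^{\mathbb N}$ preserving the first $n$ coordinates extends to a uniform homeomorphism of $\mathbb R^{\mathbb N}$ preserving them.*

*Proof.* A continuous map from a compact subset of $\mathbb R^A$ to $\mathbb R^B$ has a uniformly continuous extension to $\mathbb R^A$. To get one, extend the map to a compact box and compose with the coordinatewise retraction onto that box.

Write $\mathbb R^{\mathbb N}=\mathbb R^n\times\mathbb R^P\times\mathbb R^Q$ with $P,Q$ infinite. Choose $\pi:P\to Q$ with all fibres infinite, and choose $R_j>\max_{x\in K}|x_j|$. Let $x\mapsto x'$ be the linear homeomorphism that replaces $x_j$ by $x_j+jR_jx_{\pi(j)}$ for $j\in P$.

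For $x\in K$ and $i\in Q$, the coordinate $x'_i$ is the limit of $x'_j/(jR_j)$ along $j\in\pi^{-1}(i)$. So the image of $K$ is the graph of a continuous map from a compact subset of $\mathbb R^n\times\mathbb R^P$ to $\mathbb R^Q$. Subtracting a uniformly continuous extension of that map moves it into $\mathbb R^n\times\mathbb R^P\times\{0\}$. In the same way, move $g(K)$ into $\mathbb R^n\times\{0\}\times\mathbb R^Q$.

After these changes of coordinates, $g$ and its inverse have the forms
$$(a,p,0)\mapsto(a,0,\gamma(a,p)),\qquad(a,0,q)\mapsto(a,\gamma'(a,q),0).$$
Extend $\gamma$ and $\gamma'$ to uniformly continuous maps. As in Klee's trick, the map $(a,p,q)\mapsto(a,p,q+\gamma(a,p))$, followed by $(a,p,q)\mapsto(a,p-\gamma'(a,q),q)$, extends $g$. All the transformations used are uniform homeomorphisms preserving the first $n$ coordinates. ∎

Let $E$ and $F$ be admissible. We construct uniform homeomorphisms $h_n$ of $\mathbb R^{\mathbb N}$ and increasing compact sets $K_n$, starting from $h_0=\mathrm{id}$ and $K_0=\{0\}$, such that:

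1. $K_n\cap h_n^{-1}(F)=K_n\cap E$;
2. $h_{n+1}=h_n$ on $K_n$;
3. $h_{n+1}$ and $h_{n+1}^{-1}$ are uniformly $2^{-n}$-close to $h_n$ and $h_n^{-1}$, respectively;
4. $[-n,n]^{\mathbb N}$ is contained in $K_{n+1}$ for even $n$, and in $h_{n+1}(K_{n+1})$ for odd $n$.

For even $n$ put $K_{n+1}=K_n\cup[-n,n]^{\mathbb N}$. Apply Lemma 7 to the admissible set $F$, with $K=h_n(K_{n+1})$, $B=h_n(K_n)$ and $A=h_n(K_{n+1}\cap E)$. Extend the resulting embedding to a uniform homeomorphism $a$ by Lemma 8, and put $h_{n+1}=a\circ h_n$. Since $h_n^{-1}$ is uniformly continuous, condition 3 holds if $a$ preserves sufficiently many coordinates.

For odd $n$ do the same with $h_n^{-1}$, $h_n(K_n)$, $F$, $E$ in place of $h_n$, $K_n$, $E$, $F$.

By condition 3, $h_n$ and $h_n^{-1}$ converge uniformly. Their limits are uniformly continuous and mutually inverse. The limit $h$ of $(h_n)$ agrees with $h_n$ on $K_n$. By condition 4, $\bigcup_nK_n$ contains both $E$ and $h^{-1}(F)$. Condition 1 then gives $h(E)=F$. Theorem B is proved. ∎

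## 7. Proof of Theorem C

**(a)** Let $T$ be the set of finite sequences of natural numbers, and let $o$ be the empty sequence. Consider two topologies on $T$.

- In $Y$, a set is open if, whenever it contains $s$, it contains $s^\frown n$ for all but finitely many $n$. This is the Arhangel'skii–Franklin space [AF]. It is Hausdorff and zero-dimensional, and has no isolated points.
- In $X$, all points other than $o$ are isolated. A set containing $o$ is open if, for every $s$, it contains $s^\frown n$ for all but finitely many $n$. This is the sequential fan, which is scattered.

A map $u$ on $Y$ is continuous if and only if $u(s^\frown n)\to u(s)$ for every $s$. A map $u$ on $X$ is continuous if and only if $u(s^\frown n)\to u(o)$ for every $s$.

We change free generators, in the manner of Graev and Okunev (see [O]). Define $\alpha:X\to F(Y)$ and $\beta:Y\to F(X)$, with values in the free topological groups, by $\alpha(o)=\beta(o)=o$ and
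$$\alpha(s^\frown n)=o\cdot s^{-1}\cdot(s^\frown n),\qquad\beta(s^\frown n)=\beta(s)\cdot o^{-1}\cdot(s^\frown n).$$
Then $\alpha(s^\frown n)\to o$ and $\beta(s^\frown n)\to\beta(s)$. So both maps are continuous, and they extend to continuous homomorphisms $\tilde\alpha,\tilde\beta$.

Substitution gives $\tilde\beta(\alpha(t))=t$ for all $t\in T$, and induction on length gives $\tilde\alpha(\beta(t))=t$. Thus $F(X)\cong F(Y)$. The scattered space $X$ is hereditarily Baire, while $Y$ is not even Baire.

**(b)** We use two known results.

- Arhangel'skii [A]: let $\varphi:C_p(X)\to C_p(Y)$ be a continuous linear surjection, written with finite sums as $\varphi f(y)=\sum_xa(y,x)f(x)$. If $K\subseteq Y$ is bounded, then $\{x:a(y,x)\ne0\text{ for some }y\in K\}$ is bounded in $X$.
- van Douwen [vD]: a first-countable regular space is hereditarily Baire if and only if it contains no closed copy of $\mathbb Q$.

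Let $X,Y$ be first-countable $\mu$-spaces and let $\varphi:C_p(X)\to C_p(Y)$ be a linear homeomorphism. Write $\varphi^{-1}g(x)=\sum_yb(x,y)g(y)$. As in [KK], consider the relation
$$R=\{(x,y):a(y,x)\,b(x,y)\ne0\}.$$
We have $\sum_yb(x,y)a(y,x)=1$ for each $x$, and symmetrically for each $y$. So $R$ projects onto both $X$ and $Y$. Let $\Gamma$ be the closure of $R$ in $X\times Y$. It is first-countable, and we show that both its projections are perfect.

Let $K\subseteq Y$ consist of a convergent, possibly constant, sequence and its limit. Suppose the projection of $\Gamma\cap(X\times K)$ to $X$ is unbounded. Then there are $f\in C(X)$ and $(x_n,y_n)\in\Gamma$ with $|f(x_n)|>n$ and $y_n\to y\in K$. By first countability we can choose $(x'_n,y'_n)\in R$ with $|f(x'_n)|>n$ and $y'_n\to y$. This contradicts Arhangel'skii's result for the compact set $\{y\}\cup\{y'_n:n\in\mathbb N\}$.

Since $X$ is a $\mu$-space, $\Gamma\cap(X\times K)$ is therefore compact. So the projection $\Gamma\to Y$ has compact fibres and maps closed sets to sequentially closed, hence closed, sets. It is perfect, and by symmetry so is $\Gamma\to X$.

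Now let $X$ be hereditarily Baire. Suppose $\Gamma$ contained a closed copy $Q$ of $\mathbb Q$. Its image in $X$ would be closed and countable, and so would have an isolated point. The preimage of that point would be a nonempty compact open subset of $Q$, which is impossible. Hence $\Gamma$ is hereditarily Baire.

Suppose $Y$ contained a closed copy $Q$ of $\mathbb Q$. Since the fibres are compact, Zorn's lemma gives a minimal closed set $\Gamma_0\subseteq\Gamma$ whose projection is $Q$. As $\Gamma_0$ is Baire, its fibre over some $q\in Q$ has nonempty interior $U$ in $\Gamma_0$. The projection of $\Gamma_0\setminus U$ is closed and contains $Q\setminus\{q\}$, so it equals $Q$. This contradicts minimality. Hence $Y$ is hereditarily Baire.

Finally, let $X$ be scattered. Then $X$ is hereditarily Baire, and so is $Y$. By [KK, Theorem 1.2], continuous linear surjections of $C_p$-spaces preserve the property of being a countable union of closed scattered subspaces, so $Y$ is such a union. Applying Baire's theorem to each nonempty closed subset of $Y$ shows that it has an isolated point. Thus $Y$ is scattered. ∎

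We do not know whether the $\mu$-space hypothesis can be removed from the invariance statement in (b).
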